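\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ca}{\mathfrak a}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Universal mock theta functions and arbitrary shadows]{Universal mock theta functions and\\ mock modular forms with arbitrary shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F27, 11F66, 33D15}
\keywords{universal mock theta functions, mock modular forms, shadows, modular forms of weight one, shifted convolutions}

\begin{abstract}
Kang proved that the universal mock theta functions $g_2$ and $g_3$ give mock modular forms of weight $1/2$ at torsion points. The shadows that occur are unary theta series. We replace evaluation at a torsion point by a sum of integrals over circles, weighted by the coefficients of an arbitrary holomorphic modular form of weight $3/2$, and we determine exactly when the result is mock modular with that form as its shadow. It follows that every mock modular form of weight $1/2$ with holomorphic shadow, on any subgroup of finite index, is obtained up to a weakly holomorphic form from $g_2$ in the three bases $q$, $iq$, $-q$, and also from $g_3$ in four bases. Neither number can be lowered.
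\end{abstract}
\maketitle

\section{Introduction and summary of results}

Let $\tau=u+iv$ lie in the upper half plane $\HH$, and put $q^x=e^{2\pi ix\tau}$. Throughout, $\Gamma$ is a subgroup of finite index in $SL_2(\Z)$, not necessarily a congruence subgroup. We write $M_k(\Gamma,\nu)$ and $S_k(\Gamma,\nu)$ for the holomorphic modular forms and the cusp forms of weight $k$ with a unitary multiplier system $\nu$. Their Fourier exponents run through an arithmetic progression of real numbers. For $g=\sum_{n\ge0}a(n)q^n\in M_{3/2}(\Gamma,\nu_g)$, set
\[
g^*(\tau):=4\,\ov{a(0)}\sqrt v-\sum_{n>0}\frac{\ov{a(n)}}{\sqrt n}\erfc(2\sqrt{\pi nv})\,q^{-n}.
\]
A holomorphic function $F$ on $\HH$ is a \emph{mock modular form of weight $1/2$ with shadow $g$} if $F+g^*$ transforms with weight $1/2$ and grows at most exponentially at the cusps. If $g\ne0$, the multiplier is necessarily $\ov{\nu_g}$. Mock theta functions correspond to the very special shadows that are linear combinations of unary theta series.

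The \emph{universal mock theta functions} of Gordon and McIntosh \cite{GM} are
\[
g_2(w;q):=\sum_{n\ge0}\frac{(-q;q)_n\,q^{n(n+1)/2}}{(w;q)_{n+1}(q/w;q)_{n+1}},\qquad
g_3(w;q):=\sum_{n\ge0}\frac{q^{n(n+1)}}{(w;q)_{n+1}(q/w;q)_{n+1}},
\]
where $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$. For $w=e^{2\pi i\alpha}$, Kang \cite[Theorem 1.1]{K} found the decomposition
\begin{equation}\label{kang}
wg_2(w;q)=\frac{\eta^4(2\tau)}{\eta^2(\tau)\vartheta(2\alpha;2\tau)}+wq^{-1/4}\mu(2\alpha,\tau;2\tau)
\end{equation}
in terms of Dedekind's $\eta$, Jacobi's $\vartheta$ and Zwegers' $\mu$ \cite{Z}. She deduced that $g_2$ is mock modular, up to an elementary normalization, whenever $\alpha\in\mathbb Q\tau+\mathbb Q$, and she treated $g_3$ in the same way. Hickerson and Mortenson \cite{HM} later developed a general calculus of such identities. In the converse direction, every mock theta function of weight $1/2$ is a linear combination of specializations of $g_2$ and of ordinary modular forms; see \cite{GM} and the introduction of \cite{BR}. Finitely many torsion points can give no more than this, since all their shadows are unary.

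In this paper we show that the restriction to unary shadows comes from the use of torsion points, and not from the functions $g_2$ and $g_3$. For real $r$, write
\[
I_r[\varphi]:=\frac1{2\pi i}\oint_{|w|=|q|^r}\varphi(w)\,dw,
\]
taking the principal value if the circle meets a pole. For $g$ as above and $f=\sum_{n\ge0}b(n)q^n\in M_{1/2}(\Gamma,\nu_f)$, define
\begin{align*}
\G_2[g]&:=-2\sum_{n>0}\frac{\ov{a(n)}}{\sqrt n}\,q^{-n}I_{\sqrt n}[g_2],\\
\G_3[g]&:=-\sum_{n>0}\frac{\ov{a(n)}}{\sqrt n}\,q^{-n}\Big(I_{(\sqrt{24n}+1)/6}[g_3]+I_{(\sqrt{24n}-1)/6}[wg_3]\Big),\\
\T[f]&:=\sum_{n\ge0}\ov{b(n)}\,q^{1/4-n}I_{1/2-\sqrt n}[g_2/w].
\end{align*}
Like Eisenstein series of weight one, these series are \emph{summed by Hecke's method}. We multiply each term with $n>0$ by $n^{-s}$, so that the coefficient of each power of $q$ becomes a Dirichlet series. We then continue it meromorphically to $\re s>0$ and let $s\to0^+$ along the real axis.

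Put
\[
\theta(\tau):=\sum_{y\in\Z}(-1)^yq^{y^2}=\frac{\eta^2(\tau)}{\eta(2\tau)},\qquad f_2:=\theta,\qquad f_3:=\eta.
\]
We write $g\perp fS_1$ if the Petersson product $\langle g,fh\rangle$ vanishes for every $h\in S_1(\Gamma,\nu_g/\nu_f)$. By taking traces, one sees that this condition is unchanged when $\Gamma$ is replaced by a subgroup of finite index.

\begin{thm}\label{main}
Let $j\in\{2,3\}$ and $g\in M_{3/2}(\Gamma,\nu_g)$, with $\Gamma\subset\Gamma_0(2)$ if $j=2$. Then $\G_j[g]$ exists and is holomorphic on $\HH$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\G_j[g]$ is a mock modular form of weight $1/2$ on $\Gamma$ with shadow $g$.
\item[(b)] There is a mock modular form $F$ with shadow $g$ such that $f_j\cdot(F+g^*)$ grows at most polynomially at every cusp.
\item[(c)] $g\perp f_jS_1$.
\end{enumerate}
For any $F$ as in {\rm(b)}, $f_j\cdot(F-\G_j[g])$ is a holomorphic modular form of weight one.
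\end{thm}

The theta quotient in \eqref{kang} generalizes as well.

\begin{thm}\label{ann}
Let $f\in M_{1/2}(\Gamma,\nu_f)$ with $\Gamma\subset\Gamma_0(2)$. Then $\T[f]$ exists if and only if $\eta^3(2\tau)\perp fS_1$. In that case $\theta\,\T[f]$ is a holomorphic modular form of weight one on $\Gamma$, so $\T[f]$ is a weakly holomorphic modular form of weight $1/2$.
\end{thm}

The modularity statement in Kang's theorem is the following special case. Our proof does not use the transformation theory of $\mu$.

\begin{corol}\label{tors}
Let $0\le r<1$ be rational, let $\zeta$ be a root of unity, and suppose that $w=\zeta q^r\ne1$. Put
\[
f=\sum_{k\in\Z}(-1)^k\zeta^{-2k-1}q^{(k+1/2-r)^2},\qquad
g=\frac12\sum_{k\in\Z}(-1)^k\zeta^{-2k}(k-r)q^{(k-r)^2}.
\]
Then $\eta^3(2\tau)\perp fS_1$, $g\perp\theta S_1$, and
\begin{equation}\label{torsid}
q^{-r^2}wg_2(w;q)+\tfrac12\delta_{r,0}=\T[f]+\G_2[g].
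\end{equation}
Hence this function is a mock modular form of weight $1/2$ with shadow $g$.
\end{corol}

In \cite{K}, the constant $1/2$ for $r=0$ is part of the correction term. Condition (c) also holds on whole spaces of forms that have nothing to do with unary theta series.

\begin{corol}\label{sqfree}
Suppose that $4\mid N$ and $N\mid16M$, where $M$ is odd and squarefree. For every $g\in M_{3/2}(\Gamma_0(N))$ in Shimura's sense, $\G_2[g]$ is a mock modular form of weight $1/2$ on $\Gamma_0(N)$ with shadow $g$.
\end{corol}

In general (c) can fail, as it does for $g=f_j\eta^2$. The obstruction disappears if we allow several \emph{bases}, that is, substitutions $\tau\mapsto m\tau+t$ with $m,t\in\mathbb Q$ and $m>0$. The same few bases serve for all groups and all shadows.

\begin{thm}\label{univ}
Let $F$ be any mock modular form of weight $1/2$, with shadow in $M_{3/2}(\Gamma,\nu_g)$.
\begin{enumerate}
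\item[(i)] There are holomorphic modular forms $G_0,G_1,G_2\perp\theta S_1$ of weight $3/2$ and a weakly holomorphic modular form $W$ of weight $1/2$ such that
\[
F(\tau)=W(\tau)+\G_2[G_0](\tau)+\G_2[G_1](\tau+\tfrac14)+\G_2[G_2](\tau+\tfrac12).
\]
\item[(ii)] The same holds for $\G_3$, with four forms $G_l\perp\eta S_1$ and the bases $\tau$, $\tau+\frac13$, $\tau+\frac23$, $9\tau$.
\item[(iii)] For any two bases in the case of $\G_2$, and any three in the case of $\G_3$, some cusp form of weight $3/2$ is not among the shadows so obtained.
\end{enumerate}
\end{thm}

The coefficients of $f_j\G_j[g]$ are values of shifted convolution series, and the closest earlier work concerns such values. Imamo\u glu, Raum and Richter \cite{IRR} and Mertens and Ono \cite{MO}, following ideas of Zagier and Zwegers, related them to mock modular forms by holomorphic projection; see also \cite{MOR} and the recent preprint \cite{Sh}. The projection of \cite{IRR,MO} requires total weight at least $2$, whereas $g_2$ and $g_3$ lead to total weight one. Charollois and Li \cite{CL} studied weight one forms built from a pair of unary theta series. Our substitute for holomorphic projection adapts Selberg's continuation of Poincar\'e series by the resolvent \cite{S}, and we use Serre duality as Bruinier and Funke do \cite{BF}. The weights $\ov{a(n)}/\sqrt n$ at the points $\sqrt n$ were suggested by Guinand's summation formula \cite{Gu}.

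Section 2 contains two lemmas on weight one. In Section 3 we apply them to an arbitrary pair of forms of weights $1/2$ and $3/2$. Theorems \ref{main} and \ref{ann} and Corollary \ref{tors} are proved in Section 4, and Corollary \ref{sqfree} and Theorem \ref{univ} in Section 5.

\section{Properties of modular forms of weight one}

In this section $\Gamma\subset\Gamma(4)$, so that $\Gamma$ acts freely on $\HH$ and its cusps are regular. Let $\nu$ be a unitary character of $\Gamma$. The group $SL_2(\mathbb R)$ acts on pairs of functions by
\[
(H,J)|\gamma=\big((c\tau+d)^{-1}H(\gamma\tau),\ (c\bar\tau+d)^{-1}J(\gamma\tau)\big).
\]
We call $\Psi=(H,J)$ \emph{automorphic} if $\Psi|\gamma=\nu(\gamma)\Psi$ for all $\gamma\in\Gamma$. For each cusp $\ca$, fix $\gamma_\ca\in SL_2(\Z)$ with $\gamma_\ca\infty=\ca$, taking $\gamma_\infty=1$. Statements about $\Psi$ \emph{at $\ca$} refer to $\Psi|\gamma_\ca$. Let $\ell_\ca$ be the width of $\ca$, and let $\Sigma$ be the set of cusps on whose stabilizers $\nu$ is trivial. Constant terms can occur only at cusps in $\Sigma$.

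On automorphic pairs we use the inner product and the operator
\[
\langle\Psi,\Psi'\rangle=\int_{\Gamma\backslash\HH}(H\ov{H'}+J\ov{J'})\frac{du\,dv}{v},\qquad D(H,J)=(\bar LJ,LH),
\]
where $L=v(\partial_v-i\partial_u)=-2iv\partial_{\bar\tau}$ and $\bar L=v(\partial_v+i\partial_u)$. The operator $D$ commutes with the action of $SL_2(\mathbb R)$, and integration by parts shows that it is skew-symmetric. A symmetric first order operator with bounded symbol on a complete Riemannian manifold is essentially self-adjoint \cite{Ch}. Hence $D$ is skew-adjoint on the domain $\{\Psi\in L^2:D\Psi\in L^2\}$. Its kernel is
\[
\ker D=S_1(\Gamma,\nu)\oplus\ov{S_1(\Gamma,\bar\nu)}.
\]

\begin{lem}\label{serre}
\begin{enumerate}
\item[(i)] Let $(0,\Omega)$ be smooth, automorphic, compactly supported modulo $\Gamma$, and orthogonal to $\ker D$. Then $\Omega=LH$ for a smooth automorphic $(H,0)$ with $H$ holomorphic and bounded near each cusp.
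\item[(ii)] Let $V_\nu\subset\mathbb C^\Sigma$ be the space of vectors of constant terms of $M_1(\Gamma,\nu)$. Then $\mathbb C^\Sigma=V_\nu\oplus\ov{V_{\bar\nu}}$.
\end{enumerate}
\end{lem}

\begin{proof}
On the compact modular curve, let $\mathcal M_\nu\supset\mathcal S_\nu$ be the line bundles of modular forms and cusp forms of weight one. At a cusp with local parameter $t$, the bundle $\mathcal M_\nu$ is generated by $t^\kappa$ for some $0\le\kappa<1$, and $\mathcal S_{\bar\nu}$ by $t^{1-\kappa}$. So $(H,h)\mapsto Hh\,d\tau$ identifies $\mathcal M_\nu\otimes\mathcal S_{\bar\nu}$ with the canonical bundle. By Serre duality, the $\mathcal M_\nu$-valued form $v^{-1}\Omega\,d\bar\tau$ is $\bar\partial$-exact if $\int\Omega h\,du\,dv/v=0$ for all $h\in S_1(\Gamma,\bar\nu)$. This proves (i).

Likewise $H^1(\mathcal S_\nu)$ is dual to $M_1(\Gamma,\bar\nu)$. The sequence $0\to\mathcal S_\nu\to\mathcal M_\nu\to\mathbb C^\Sigma\to0$ therefore shows that $V_\nu$ is the annihilator of $V_{\bar\nu}$ under the residue pairing $\sum\ell_\ca c_\ca c'_\ca$. Thus $V_\nu$ is the orthogonal complement of $\ov{V_{\bar\nu}}$ for a positive definite Hermitian form, which proves (ii).
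\end{proof}

The next lemma takes the place of holomorphic projection. It is essential that the two components have the same constant $c_\ca$.

\begin{lem}\label{mean}
Let $\Psi=(H,J)$ be smooth, automorphic and orthogonal to $\ker D$. Suppose that for some $\delta>0$, at each cusp $\ca$,
\begin{equation}\label{growth}
\Psi=(c_\ca+d_\ca\sqrt v,\ c_\ca)+O(e^{-\delta v})\qquad(v\to\infty).
\end{equation}
Write $H+J=\sum_N\psi_N(v)q^N$. Then for every $N$ the integral $\int_0^1\psi_N(v)v^{s-1}dv$ converges for $\re s>1/2$. It continues holomorphically to $\re s>0$, apart from a possible pole at $s=1/2$, and it is $o(1/s)$ as $s\to0^+$.
\end{lem}

\begin{proof}
Put $\sigma=\re s$. Call a function of $s$ \emph{negligible} if it continues holomorphically to $\sigma>0$ and is $o(1/s)$ as $s\to0^+$. Choose a smooth function $\phi$ on $[0,\infty)$ that equals $e^{2\pi Nv}$ for $v\le1$ and vanishes for $v\ge2$. Let $P_s$ and $R_s$ be the Poincar\'e series $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bar\nu(\gamma)(\,\cdot\,)|\gamma$ formed from
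\[
v^se^{2\pi iNu}(\phi,\phi)\qquad\text{and}\qquad v^{s+1}e^{2\pi iNu}(\phi'-2\pi N\phi,\ \phi'+2\pi N\phi),
\]
respectively. By comparison with $\sum_{c\ne0,\,d}v^\sigma|c\tau+d|^{-2\sigma-1}$, the series $P_s$ converges absolutely for $\sigma>1/2$ and is $O(v^{-\sigma})$ at each cusp. In the same way, $R_s$ converges for $\sigma>-1/2$ and is $O(v^{-\sigma-1})$. These bounds are locally uniform in $s$, so both series are holomorphic $L^2$-valued functions in their half planes. Termwise differentiation gives
\begin{equation}\label{res}
(D-s)P_s=R_s.
\end{equation}
Hence $P_s=(D-s)^{-1}R_s$ continues to $\sigma>0$. By the spectral theorem, $s(s-D)^{-1}$ has norm at most one for $s>0$, and it tends strongly to the projection onto $\ker D$ as $s\to0^+$. Therefore
\begin{equation}\label{neg}
\langle P_s,\Phi\rangle\ \text{ is negligible for every }\Phi\in L^2\text{ orthogonal to }\ker D.
\end{equation}

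Let $\Psi_1$ equal $(c_\ca+d_\ca\sqrt v,c_\ca)$ in the region $v>1$ at each $\ca\in\Sigma$, and zero elsewhere. It is orthogonal to $\ker D$, because cusp forms have no constant terms. So \eqref{neg} applies to $\Psi-\Psi_1$, and it remains to treat $\Psi_1$.

Fix $\ca\in\Sigma$. Let $p_s^\pm(v)$ be the constant term at $\ca$ of the first component of $P_s$ plus or minus the second, and define $r_s^\pm$ from $R_s$ in the same way. By \eqref{res} we have $(\pm v\partial_v-s)p_s^\pm=r_s^\pm$. For $\sigma>1/2$, since $p_s^+=O(v^{-\sigma})$, it follows that
\[
p_s^+(v)=-v^s\int_v^\infty r_s^+(t)t^{-s-1}dt,\qquad
p_s^-(v)-B(s)v^{-s}=v^{-s}\int_v^\infty r_s^-(t)t^{s-1}dt
\]
for some $B(s)$. Both right hand sides are holomorphic for $\sigma>-1/2$ and are $O(v^{-\sigma-1})$ there.

Now apply \eqref{neg} to the pair $\Phi$ that equals $(1,-1)$ for $1<v<2$ at $\ca$ and vanishes elsewhere. We find that $B(s)(1-2^{-s})/s$ is negligible, and hence so is $B(s)$. The contribution of $\ca$ to $\langle P_s,\Psi_1\rangle$ is
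\[
\ell_\ca\int_1^\infty\Big(\bar c_\ca p_s^++\tfrac12\bar d_\ca\sqrt v\,(p_s^++p_s^-)\Big)\frac{dv}v .
\]
This equals $\ell_\ca\bar d_\ca B(s)/(2s-1)$ plus a function holomorphic for $\sigma>-1/2$. Thus $(2s-1)\langle P_s,\Psi\rangle$ is negligible.

Finally, for $\sigma>1/2$ we may unfold, with absolute convergence, to get
\[
\langle P_s,\Psi\rangle=\ell_\infty\int_0^2\phi(v)e^{-2\pi Nv}\,\ov{\psi_N(v)}\,v^{s-1}dv.
\]
The integral over $[1,2]$ is entire, so the lemma follows by complex conjugation.
\end{proof}

\section{Shifted convolutions in weight one}

Let $\Gamma$ again be arbitrary. Take $f=\sum b(n)q^n\in M_{1/2}(\Gamma,\nu_f)$ and $g=\sum a(n)q^n\in M_{3/2}(\Gamma,\nu_g)$, and put $\nu=\nu_f/\nu_g$. The coefficients grow at most polynomially, so for real $N$ the series
\[
C_N(s):=\sum_{n>0}\frac{b(n+N)\,\ov{a(n)}}{n^{s+1/2}}
\]
converges when $\re s$ is large. Define $h=\sum_{n>0}\lambda(n)q^n\in S_1(\Gamma,\bar\nu)$ by
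\begin{equation}\label{defh}
\langle h,h'\rangle=2\langle g,fh'\rangle\qquad\text{for all }h'\in S_1(\Gamma,\bar\nu),
\end{equation}
where the Petersson product in weight $k$ is taken against $v^{k-2}du\,dv$. Thus $h=0$ if and only if $g\perp fS_1$. Taking traces shows that $h$ is unchanged when $\Gamma$ is shrunk. Put
\begin{equation}\label{dagger}
h^\dagger(\tau):=\sum_{n>0}\ov{\lambda(n)}\,\Gamma(0,4\pi nv)\,q^{-n}=\int_v^\infty\frac{\ov{h(u+it)}}{t+v}\,dt,
\end{equation}
where $\Gamma(0,x)=\int_x^\infty e^{-t}dt/t$. Termwise differentiation gives
\begin{equation}\label{lower}
Lg^*=2\sqrt v\,\bar g,\qquad Lh^\dagger=-\bar h.
\end{equation}

\begin{thm}\label{engine}
Each $C_N(s)$ continues holomorphically to $\re s>0$, apart from a possible pole at $s=1/2$. Write $C_N$ for its limit as $s\to0^+$.
\begin{enumerate}
\item[(i)] The limit $C_N$ exists for all $N\ge0$. The series in
\[
H:=\tfrac12C_0+\sum_{N>0}C_Nq^N+fg^*+h^\dagger
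\]
converges on $\HH$. The function $H$ transforms with weight one and multiplier $\nu$ on $\Gamma$, and it is $O(\sqrt v)$ at each cusp.
\item[(ii)] For $N>0$ we have $\lim_{s\to0^+}sC_{-N}(s)=\ov{\lambda(N)}$.
\item[(iii)] If $h=0$, then every $C_N$ exists, and $\frac12\ov{C_0}+\sum_{N>0}\ov{C_{-N}}\,q^N\in M_1(\Gamma,\bar\nu)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct a suitable solution of
\[
LH=\Omega,\qquad\Omega:=2\sqrt v\,f\bar g-\bar h,
\]
and then compute its coefficients. We apply Section 2 to $\Gamma'=\Gamma\cap\Gamma(4)$. The pair $(0,\Omega)$ is automorphic, and it is orthogonal to $\ker D$ by \eqref{defh}.

Let $f_\ca,g_\ca,h_\ca$ be the expansions at a cusp $\ca$. By \eqref{lower}, $f_\ca g_\ca^*+h_\ca^\dagger$ solves the equation at $\ca$, and it has the form $d_\ca\sqrt v+O(e^{-\delta v})$. Cut these local solutions off smoothly away from their cusps, and let $H_0$ be their sum. Then $\Omega-LH_0$ has compact support modulo $\Gamma'$, and by Stokes' theorem it is still orthogonal to $\ker D$. Lemma \ref{serre}(i) now gives a global solution $H$ with
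\[
H=c_\ca+d_\ca\sqrt v+O(e^{-\delta v})\qquad\text{at each cusp }\ca.
\]

By Lemma \ref{serre}(ii), after subtracting an element of $M_1(\Gamma',\nu)$ from $H$, we can find $E\in M_1(\Gamma',\bar\nu)$ with constant terms $\bar c_\ca$. After subtracting cusp forms from $H$ and $E$, the pair $\Psi=(H,\bar E)$ is orthogonal to $\ker D$, and it satisfies \eqref{growth}. These two properties and the equation $LH=\Omega$ are preserved by $\Psi\mapsto\bar\nu(\gamma)\Psi|\gamma$ for $\gamma\in\Gamma$. Averaging over $\Gamma'\backslash\Gamma$, we may therefore assume that $\Psi$ is automorphic for $\Gamma$.

The function $H-fg^*-h^\dagger$ is holomorphic on $\HH$ and bounded at $\infty$. So we can write
\[
H=\sum_{N\ge0}\beta(N)q^N+fg^*+h^\dagger,\qquad E=\sum_{N\ge0}\varepsilon(N)q^N,\qquad\beta(0)=c_\infty=\ov{\varepsilon(0)}.
\]
Coefficients outside their ranges are understood to be zero. The coefficient of $q^N$ in $H+\bar E$ is
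\begin{align*}
\psi_N(v)={}&\beta(N)+\ov{\varepsilon(-N)}\,e^{4\pi Nv}+4b(N)\ov{a(0)}\sqrt v\\
&-\sum_{n>0}\frac{b(n+N)\ov{a(n)}}{\sqrt n}\erfc(2\sqrt{\pi nv})+\ov{\lambda(-N)}\,\Gamma(0,4\pi|N|v),
\end{align*}
where the last term is present only for $N<0$. For $n>0$ we have
\[
s\int_0^\infty\erfc(2\sqrt{\pi nv})v^{s-1}dv=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,(4\pi n)^s},\qquad
s\int_0^\infty\Gamma(0,4\pi nv)v^{s-1}dv=\frac{\Gamma(s)}{(4\pi n)^s}.
\]
The second line of $\psi_N$ decays exponentially, so its integral against $v^{s-1}$ over $[1,\infty)$ is entire. Hence, for large $\re s$,
\begin{align*}
s\int_0^1\psi_N(v)v^{s-1}dv={}&\beta(N)+\ov{\varepsilon(-N)}-\frac{\Gamma(s+\frac12)}{\sqrt\pi\,(4\pi)^s}C_N(s)\\
&+\frac{\ov{\lambda(-N)}\,\Gamma(s)}{(4\pi|N|)^s}+sA_N(s),
\end{align*}
with $A_N$ holomorphic for $\re s>-1/2$. Lemma \ref{mean} gives the continuation of $C_N(s)$, and shows that the left hand side tends to zero as $s\to0^+$.

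For $N>0$ we obtain $C_N=\beta(N)$, and for $N=0$ we obtain $C_0=2\beta(0)$. This proves (i). For $N<0$, multiplication by $s$ gives (ii). If $h=0$, then $C_N=\ov{\varepsilon(-N)}$ for $N<0$, so the series in (iii) is $E$.
\end{proof}

\section{Universal mock theta functions in terms of shifted convolutions}

We use the Lambert series expansions \cite[Lemma 3.2]{K}
\begin{equation}\label{lambert}
g_2(w;q)=\frac1{\theta}\sum_{m\in\Z}\frac{(-1)^mq^{m(m+1)}}{1-wq^m},\qquad
g_3(w;q)=\frac{q^{1/24}}{\eta}\sum_{m\in\Z}\frac{(-1)^mq^{3m(m+1)/2}}{1-wq^m}.
\end{equation}
A prime on a sum means that a term on the boundary of the range is halved.

\begin{lem}\label{circle}
For real $x$,
\begin{align*}
-\theta\,I_x[g_2]&=\sideset{}{'}\sum_{y\in\Z,\ y\ge x}(-1)^yq^{y^2},\\
-\eta\,\big(I_{(x+1)/6}[g_3]+I_{(x-1)/6}[wg_3]\big)&=\sideset{}{'}\sum_{y\in\Z,\ y\ge x}\Big(\frac{12}y\Big)q^{y^2/24},\\
q^{1/4}\theta\,I_{1/2-x}[g_2/w]&=\sideset{}{'}\sum_{y\in\frac12+\Z,\ y\ge x}(-1)^{y-1/2}q^{y^2}.
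\end{align*}
\end{lem}

\begin{proof}
Integrate \eqref{lambert} termwise. The function $w^k/(1-wq^m)$ has residue $-q^{-m(k+1)}$ at $w=q^{-m}$. This pole lies inside $|w|=|q|^r$ if $-m>r$, and it contributes half its residue if $-m=r$. For the first identity put $y=-m$. For the second, put $y=-6m-1$ in the first integral and $y=-6m+1$ in the other.

When $k=-1$ there is also the residue $1$ at the origin. The integral is then $1$, $\frac12$ or $0$ according as $m+r$ is positive, zero or negative. Putting $y=m+\frac12$ gives the third identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=f_j=\sum b(m)q^m$ in Section 3, and recall that $\eta=\sum_{y\ge1}(\frac{12}y)q^{y^2/24}$. By Lemma \ref{circle}, the series $f_j\G_j[g]$ with the factors $n^{-s}$ inserted equals
\[
\sum_{n>0}\frac{\ov{a(n)}}{n^{s+1/2}}\sideset{}{'}\sum_{m\ge n}b(m)q^{m-n}=\tfrac12C_0(s)+\sum_{N>0}C_N(s)q^N.
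\]
Division by $f_j$ commutes with Hecke summation, since each coefficient of the quotient involves only finitely many $C_N(s)$. Also $f_j$ has no zeros in $\HH$. Theorem \ref{engine}(i) therefore shows that $\G_j[g]$ exists, is holomorphic, and satisfies
\begin{equation}\label{complete}
f_j\cdot(\G_j[g]+g^*)=H-h^\dagger.
\end{equation}
If (c) holds, then $h=0$, and \eqref{complete} gives (a) and (b). For the converses we may assume that $g\ne0$.

Suppose that (a) holds. By \eqref{complete}, the pair $(h^\dagger,0)$ is automorphic. The bound $|h|\ll v^{-1/2}$ and \eqref{dagger} give $|h^\dagger|\ll v^{-1/2}$ on $\HH$, so this pair lies in $L^2$. Thus $(0,\bar h)=-D(h^\dagger,0)$ belongs to both the kernel and the range of the skew-adjoint operator $D$. Hence $h=0$, which is (c).

Suppose that (b) holds. We have $L\big(f_j\cdot(F+g^*)\big)=2\sqrt v\,f_j\bar g$. Integrate this against $h'\,du\,dv/v$, where $h'$ is a cusp form of weight one and multiplier $\bar\nu$. The boundary terms in Stokes' theorem vanish because $h'$ decays exponentially. So $\langle f_jh',g\rangle=0$, which is again (c). Finally, $f_j\cdot(F-\G_j[g])$ is then holomorphic, transforms with weight one and has no poles at the cusps.
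\end{proof}

\begin{proof}[Proof of Theorem \ref{ann}]
This time we keep $f$ arbitrary in Section 3 and take
\[
g=\tfrac12\eta^3(2\tau)=\sum_{y\in\frac12+\Z,\ y>0}(-1)^{y-1/2}\,y\,q^{y^2}.
\]
Then $C_{-N}(s)=\sum_y(-1)^{y-1/2}b(y^2-N)y^{-2s}$. Let $s$ be real and $N\ge0$. By Lemma \ref{circle}, the coefficient of $q^N$ in $\theta\,\T[f]$ is the complex conjugate of this series, halved if $N=0$, except that the convergence factor is $(y^2-N)^{-s}$ instead of $y^{-2s}$. (The factor is $1$ if $y^2=N$.)

This difference is harmless. Omit the finitely many terms with $y^2\le2N$, and let $\tilde C(s)$ be what remains of $C_{-N}(s)$. Changing the convergence factor replaces $\tilde C(s)$ by
\[
\tilde C(s)+\sum_{k\ge1}\binom{-s}k(-N)^k\tilde C(s+k).
\]
By Theorem \ref{engine}, and since $N^k\tilde C(s+k)\ll2^{-k}$ locally uniformly, the sum over $k$ is holomorphic for $\re s>-1/2$. It vanishes at $s=0$. The theorem now follows from parts (ii) and (iii) of Theorem \ref{engine}.
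\end{proof}

\begin{proof}[Proof of Corollary \ref{tors}]
The theta series $f$ and $g$ are modular forms on a congruence subgroup. For $N\ne0$, the equation $x^2-y^2=N$ has only finitely many rational solutions with a given denominator. So $C_N(s)$ is a finite sum for each of the pairs $(\theta,g)$ and $(f,\eta^3(2\tau))$. Theorem \ref{engine}(ii) gives both orthogonality relations.

By \eqref{lambert},
\[
\theta\,wg_2(w;q)=\sum_m(-1)^mq^{m^2}\frac{wq^m}{1-wq^m}.
\]
We expand each fraction by
\[
\frac z{1-z}=\sum_{l\in\Z}(\kappa-\mathbf 1_{l\le0})z^l,
\]
where $\kappa=1$ for $|z|<1$ and $\kappa=0$ for $|z|>1$. These terms contribute only finitely often to each power of $q$, so convergence factors do not affect them. The only other case is $r=m=0$, where $z=\zeta\ne1$. There the expansion holds with $\kappa=\frac12$, provided that the terms $l\ne0$ are summed with the factor $(l^2/4)^{-s}$. This is the factor prescribed by Hecke summation.

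Put $x=l/2-r$ and $y=m+l/2$. Since $m^2+l(m+r)-r^2=y^2-x^2$ and $m+r=y-x$, we get
\[
\theta\,q^{-r^2}wg_2(w;q)=\sum_{l\in\Z}\zeta^lq^{-x^2}\Big(\sideset{}{'}\sum_{y\ge x}-\ \mathbf 1_{l\le0}\sum_y\Big)(-1)^{y-l/2}q^{y^2},
\]
where $y$ runs through $l/2+\Z$.

For $l=2k+1$ the summand is odd in $y$, so the inner expression is $(-1)^k\sum'_{y\ge|x|}(-1)^{y-1/2}q^{y^2}$. By Lemma \ref{circle}, these terms give $\theta\,\T[f]$. For $l=2k$ and $x\ne0$, the inner expression is $(-1)^k\sgn(x)\sum'_{y\ge|x|}(-1)^yq^{y^2}$, and these terms give $\theta\,\G_2[g]$. The remaining term occurs only for $l=r=0$, and it equals $-\theta/2$. This proves \eqref{torsid}, and the last assertion follows from Theorems \ref{main} and \ref{ann}.
\end{proof}

\section{Applications to universality}

\begin{proof}[Proof of Corollary \ref{sqfree}]
Since $\theta\in M_{1/2}(\Gamma_0(16))$, it suffices by Theorem \ref{main} to show that $S_1(\Gamma_0(16M),\chi_{-4})=0$. If not, there is a newform of weight one and character $\chi_{-4}$ whose level divides $16M$. If an odd prime $p$ divides this level, then the $p$th coefficient satisfies $a_p^2=\chi_{-4}(p)/p$ by \cite[Theorem 4.6.17]{Mi}. This is impossible, because $a_p$ is an algebraic integer \cite[Proposition 2.7]{DS}. So the level divides $16$. But then the square of the newform lies in $S_2(\Gamma_0(16))=0$.
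\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $g$ be the shadow of $F$, which we may assume is nonzero. Write the given bases as $\tau_l=m_l\tau+t_l$, and put $\phi_l(\tau)=f_j(\tau_l)$. Shrink $\Gamma$ so that its conjugate by each of these substitutions lies in $\Gamma_0(2)$. Let
\[
U_l:=\{G\in S_{3/2}(\Gamma,\nu_g):G/\phi_l\text{ is a cusp form}\}.
\]
We claim that $\bigcap_lU_l=0$. Let $G$ lie in the intersection.

Suppose first that $j=2$. The form $\theta$ is modular on $\Gamma_0(2)$ and does not vanish at $\infty$, so it vanishes only at rational numbers with odd denominator. For any rational $x$, at most one of $x$, $x+\frac14$, $x+\frac12$ has odd denominator. Thus at most one $\phi_l$ vanishes at a given cusp. It follows that $G/(\phi_0\phi_1\phi_2)$ is a cusp form of weight zero, and so $G=0$ by the maximum principle.

Suppose next that $j=3$, and put $z=3\tau$. The four functions $\phi_l$ are $\eta(3z)$ and $\eta((z+l)/3)$ for $l=0,1,2$. The weight $1/2$ action of $SL_2(\Z)$ in the variable $z$ permutes them up to nonzero constants. Since $\eta(3z)$ and $\eta^3(z)$ have the same order at $\infty$, at every cusp some $\phi_l$ has the same order as $\eta^3(z)$. Hence $G/\eta^3(z)$ is a cusp form of weight zero, and again $G=0$. This proves the claim.

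Let $U_l^\perp$ be the space of forms in $M_{3/2}(\Gamma,\nu_g)$ orthogonal to $U_l$. By the claim, $\sum_lU_l^\perp$ contains all cusp forms. It also contains their orthogonal complement. So we can write $g=\sum_lg^{(l)}$ with $g^{(l)}\in U_l^\perp$. Define $G_l$ by
\[
g^{(l)}(\tau)=\sqrt{m_l}\,G_l(\tau_l).
\]
Then $G_l\perp f_jS_1$, and the Fourier expansions show that $G_l^*(\tau_l)=(g^{(l)})^*(\tau)$. By Theorem \ref{main}, $\sum_l\G_j[G_l](\tau_l)$ is a mock modular form with shadow $g$. Its difference with $F$ is therefore weakly holomorphic. This proves (i) and (ii).

For (iii), define $\phi_l$ from the given bases in the same way. Put $g=\phi_0\phi_1\eta$ if $j=2$, and $g=\phi_0\phi_1\phi_2$ if $j=3$. Each $g/\phi_l$ is a cusp form of weight one. Suppose that $g=\sum_lg^{(l)}$ with $g^{(l)}\perp\phi_lS_1$. On a common group, forms with distinct multipliers are linearly independent, so we may discard the terms whose multiplier differs from that of $g$. Then $\langle g,g\rangle=\sum_l\langle g^{(l)},g\rangle=0$, a contradiction.
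\end{proof}

\section{Concluding Remarks}

A summation method is unavoidable in the definition of $\G_2$. For example, Corollary \ref{sqfree} applies to $g=\theta^3$, which up to $q\mapsto-q$ is the shadow studied in \cite{RW}. The constant term of $\G_2[\theta^3]$ is the Hecke sum of $\sum_{y\ge1}r_3(y^2)/y$, where $r_3$ counts representations as a sum of three squares. This series diverges, since $r_3(y^2)\ge6$.

When condition (c) fails, \eqref{complete} still describes how $\G_j[g]$ transforms: one needs a second correction term, which comes from the weight one cusp form $h$. Theorem \ref{engine}(ii) computes this form. For $j=3$ and $g=\eta^3$, the solutions of $3x^2-y^2=2$ give $h=\sqrt2\,\eta^2/\log(2+\sqrt3)$.

The form $W$ in Theorem \ref{univ}(i) cannot be dropped, however many bases are used, because neither $\G_2$ nor $\T$ produces negative powers of $q$. This argument does not apply to $\G_3$. We do not know whether $W$ can be dropped in that case when arbitrarily many bases are allowed.

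\end{document}
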